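\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newenvironment{clproof}{\begin{proof}\renewcommand{\qedsymbol}{$\lozenge$}}{\end{proof}}

\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cR{\mathcal{R}}
\newcommand\cZ{\mathcal{Z}}
\newcommand{\EP}{Erd\H{o}s-P\'osa}

\begin{document}
\title{Erd\H{o}s-P\'osa property of subdivisions with arbitrarily prescribed roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A demand in a graph $G$ is a graph $D$ whose vertices are vertices of $G$, and a realization of $D$ is a subdivision of $D$ in $G$ that keeps these vertices in place. We prove that there is a function $f$ such that for every graph $G$ and every set $\cD$ of demands with at most $h$ vertices each, $G$ contains either $k$ realizations of members of $\cD$ that use every vertex at most twice, or a set of at most $f(h,k)$ vertices meeting all such realizations. Nothing is assumed about the size or the structure of $\cD$. This extends Liu's half-integral \EP\ theorem for topological minors, in which the branch vertices are chosen independently from given sets.

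We deduce that for subdivisions or minor-models required to meet $\ell$ of $m$ given vertex sets, the integral \EP\ property for $m=\ell$ implies the property for all $m$, with a bound independent of $m$. In particular, cycles meeting two of the sets have the property, which solves a problem of Kwon and Marx. More generally, the minimal models of a $2$-connected graph $H$ have it if and only if $H$ is planar and $\ell\le 2$.
\end{abstract}

\section{Introduction}

A family of subgraphs has the \emph{\EP\ property} if, for some function $f$, every graph without $k$ disjoint members of the family has a set of at most $f(k)$ vertices meeting all members. A list of subgraphs is \emph{half-integral} if no vertex lies in three of them. The \emph{half-integral \EP\ property} is defined in the same way, with half-integral lists in place of disjoint ones. Erd\H{o}s and P\'osa~\cite{EP} established the first property for cycles. By a theorem of Robertson and Seymour~\cite{GM5}, it holds for the minor-models of a graph $H$ exactly when $H$ is planar.

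Thomas conjectured that the half-integral property holds for every $H$. Liu proved a stronger statement about subdivisions. For a family $\cR=(R_v:v\in V(H))$ of vertex sets, a subdivision of $H$ is \emph{$\cR$-compatible} if the branch vertex representing $v$ lies in $R_v$ for every $v$.

\begin{theorem}[Liu~\cite{Liu}]\label{thm:liu}
For every graph $H$, there is a function $f_H$ such that for all $G$, $\cR$ and $k$, the graph $G$ has either a half-integral list of $k$ $\cR$-compatible subdivisions of $H$, or a set of at most $f_H(k)$ vertices meeting all $\cR$-compatible subdivisions of $H$.
\end{theorem}

Paul, Protopapas, Thilikos, and Wiederrecht~\cite{PPTW} later gave another proof of Thomas' conjecture, with explicit bounds. The integral property has also been studied for objects meeting prescribed sets. It holds for cycles meeting two given sets~\cite{HJW}, and it has been characterized for $2$-connected labelled minors~\cite{BJS} and for colorful minors~\cite{PTW2}.

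In all these results the number of prescribed sets is fixed. Mader's theorem~\cite{Mader} is different: it concerns paths joining any two of arbitrarily many sets, and its bound does not depend on their number. Marx and Wollan~\cite{MW} obtained the \EP\ property for paths whose ends are adjacent in an auxiliary graph without a large induced matching. Paths between arbitrary pairs are the subject of routing with congestion; see~\cite{CE,CL}. Kwon and Marx~\cite{KM} went beyond paths. They showed that the $H$-models meeting at least $\ell$ of arbitrarily many sets have the \EP\ property if and only if $H$ is planar and has at least $\ell-1$ components. Their models may reach a set by a pendant path. They asked what happens for minimal models and subdivisions, where this is not allowed, and posed the case of cycles meeting two of the sets as an open problem.

In this paper, we show that for half-integral packing the condition on the branch vertices can be completely arbitrary. A \emph{demand} in a graph $G$ is a graph $D$ with $V(D)\subseteq V(G)$; its edges need not be edges of $G$. Its vertices are called \emph{roots}, and $D$ is an \emph{$h$-demand} if it has at most $h$ roots. A \emph{realization} of $D$ is a subgraph of $G$ consisting of the roots and, for every edge $e$ of $D$, a path $P_e$ joining the ends of $e$, where the interiors of these paths are pairwise disjoint and contain no root. For a set $\cD$ of demands, a \emph{$\cD$-realization} is a realization of a member of $\cD$.

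\begin{theorem}\label{thm:main}
For all positive integers $h$ and $k$, there is an integer $f(h,k)$ with the following property. Let $G$ be a graph and let $\cD$ be any set of $h$-demands in $G$. Then $G$ has either a half-integral list of $k$ $\cD$-realizations, or a set of at most $f(h,k)$ vertices meeting all $\cD$-realizations.
\end{theorem}

For example, given any collection of instances of the $p$-disjoint paths problem on one graph, either $k$ of them can be solved simultaneously with congestion two, or deleting $f(2p,k)$ vertices makes all of them infeasible. The theorem also applies to subdivisions of $H$ whose branch vertices are pairwise far apart, or independent in a matroid, or carry group labels summing to zero. The bound does not depend on the distance, the matroid, or the group. Theorem~\ref{thm:liu} is the case where the admissible tuples of branch vertices form a product $\prod_v R_v$. In general they do not form a union of boundedly many products, as one sees from demands with pairwise disjoint root sets.

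Neither restriction in Theorem~\ref{thm:main} can be dropped. In the $(n\times n)$-grid, take for each $i$ the one-edge demand joining the $i$-th vertex of the first column to the $(n+1-i)$-th vertex of the last column. Any two realizations intersect, while the number of vertices needed to meet all of them grows with $n$. So half-integrality is necessary already for $h=2$. To see that $f$ must depend on $h$, take all edgeless demands with more than $2n/3$ roots in an $n$-vertex graph.

Theorem~\ref{thm:main} nevertheless has consequences for integral packing. For a class $\cC$ of graphs and a multiset $\cZ$ of vertex sets of $G$, a \emph{$(\cC,\cZ,\ell)$-subgraph} is a subgraph of $G$ that belongs to $\cC$ and meets at least $\ell$ sets of $\cZ$. The next theorem says that the number of sets never matters.

\begin{theorem}\label{thm:transfer}
Let $\ell$ be a positive integer. Let $\cC$ be the class of subdivisions of a graph $H$, the class of $H$-models, or, if $H$ is $2$-connected, the class of minimal $H$-models.
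\begin{enumerate}[(1)]
\item The $(\cC,\cZ,\ell)$-subgraphs have the half-integral \EP\ property, with a bound independent of $\cZ$.
\item If they have the \EP\ property with one bound for all $\cZ$ consisting of exactly $\ell$ sets, then they have it with one bound for all $\cZ$.
\end{enumerate}
\end{theorem}

Together with the theorem of Huynh, Joos, and Wollan~\cite{HJW}, this solves the problem of Kwon and Marx on cycles. Using a theorem of Bruhn, Joos, and Schaudt~\cite{BJS}, we also answer their question on minimal models for all $2$-connected graphs. Cycles are the case $H=K_3$.

\begin{theorem}\label{thm:twoconn}
Let $H$ be a $2$-connected graph and let $\ell$ be a positive integer. The minimal $H$-models meeting at least $\ell$ sets of $\cZ$ have the \EP\ property, with a bound independent of $\cZ$, if and only if $H$ is planar and $\ell\le 2$.
\end{theorem}

We prove Theorem~\ref{thm:main} by a reduction to Theorem~\ref{thm:liu}, so we do not obtain a new proof of the latter, and our function $f$ is not explicit. The difficulty is that each single demand is destroyed by deleting one root, while realizations of different demands cannot be mixed. Our main tool is Theorem~\ref{thm:substitute}. It shows that, after reserving a part of the graph with small boundary, a demand can be replaced by a bounded number of pairs of vertex sets that have to be joined by disjoint paths. Any such paths can be completed to a realization, and no small vertex set destroys all of them.

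Section~\ref{sec:tree} contains a rerouting lemma, which we use in Section~\ref{sec:substitute} to prove Theorem~\ref{thm:substitute}. In Section~\ref{sec:main}, we prove Theorem~\ref{thm:main} in a stronger form, in which the $k$ realizations come from $k$ different sets of demands. Theorems~\ref{thm:transfer} and~\ref{thm:twoconn} are proved in Section~\ref{sec:sets}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and undirected. They are simple, except that we keep parallel edges after one contraction in Section~\ref{sec:tree}. We write $[n]=\{1,\ldots,n\}$. A vertex set is \emph{connected} if it induces a connected subgraph, and we identify components with their vertex sets. For $S\subseteq V(G)$, let $N(S)$ be the set of vertices outside $S$ with a neighbor in $S$. An edge \emph{leaves} $S$ if exactly one of its ends is in $S$.

An \emph{$H$-model} consists of disjoint connected subgraphs, one for each vertex of $H$, together with one \emph{connecting edge} between the corresponding subgraphs for each edge of $H$. The vertex sets of these subgraphs are its \emph{branch sets}. It is \emph{minimal} if none of its proper subgraphs is an $H$-model.

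\paragraph{Linkages.}
A \emph{linkage} is a subgraph whose components are paths. A linkage $L$ in $G$ is \emph{vital} if $V(L)=V(G)$ and no other linkage in $G$ joins the same pairs of ends. We need the path-width form of the Unique Linkage Theorem, in which parallel edges are allowed.

\begin{theorem}[Robertson and Seymour~\cite{GM21}; see also {\cite[Theorem 2]{AK}}]\label{thm:vital}
The path-width of a graph that has a vital linkage with at most $p$ components is bounded by a function of $p$.
\end{theorem}

We use only the following standard facts about path-width. It does not increase when taking subgraphs. If a tree has three disjoint subtrees of path-width at least $i-1$, and any two of them are joined by a path avoiding the third, then it has path-width at least $i$.

A \emph{linkage problem} of \emph{size} $p$ is a list $\Pi$ of $p$ pairs of vertex sets. A \emph{solution} of $\Pi$ consists of $p$ disjoint paths, the $a$-th of which joins the two sets of the $a$-th pair. Paths may have a single vertex. Thus a solution exists if and only if there are $p$ disjoint connected sets, the $a$-th of which meets both sets of the $a$-th pair.

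\paragraph{Tangles.}
In this paper, a \emph{tangle of order $q$} in $G$ is a map $\beta$ that assigns a component $\beta(X)$ of $G-X$ to every set $X$ of fewer than $q$ vertices, such that any three of these components have a common vertex. The separations $(A,B)$ of order less than $q$ with $\beta(V(A\cap B))\subseteq V(B)$ then form a tangle in the sense of~\cite{GM10}. We often use that
\begin{equation}\label{eq:mono}
\beta(X)\cap Y=\emptyset\quad\text{implies}\quad \beta(X)\subseteq\beta(Y).
\end{equation}
For $\abs{Z}<q$, the map $X\mapsto\beta(Z\cup X)$ is a tangle of order $q-\abs{Z}$, both in $G-Z$ and in $G[\beta(Z)]$. We call it the \emph{induced} tangle.

The \emph{rank} of a vertex set $S$ is the minimum size of a set $X$ with $\beta(X)\cap S=\emptyset$, and it is $q$ if there is no such set. This is the rank function of a matroid~\cite{GM10}. Every set $\beta(X)$ has rank $q$. Adding a vertex raises the rank by at most one. Hence, for $r\ge1$, every vertex of a connected set of rank at least $r$ lies in a connected subset of rank exactly $r$.

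\begin{theorem}[Marx, Seymour, and Wollan~\cite{MSW}]\label{thm:grid}
For all $1\le n\le g$, there is an integer $q$ with the following property. Let $G$ have a tangle of order at least $q$, and let $Z$ be a set of $n$ vertices of rank $n$. Then $G$ has a model of the $(g\times g)$-grid in which each of the first $n$ branch sets of the first row contains a vertex of $Z$, and the union of the branch sets of any column has rank at least $g$.
\end{theorem}

\paragraph{Colorful minors.}
Fix a finite set of colors. A \emph{colorful graph} is a graph in which every vertex carries a set of colors. A colorful graph $J$ is a \emph{colorful minor} of $G$ if $G$ has a $J$-model in which, for every vertex $v$ of $J$, all colors of $v$ occur in the branch set of $v$.

\begin{theorem}[Robertson and Seymour~\cite{GM23}; see~\cite{PTW1}]\label{thm:wqo}
For every finite set of colors, colorful graphs are well-quasi-ordered by the colorful minor relation.
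\end{theorem}

\section{Rerouting a realization along a tree}\label{sec:tree}

In this section, we show that if many disjoint connected sets are attached to a grid, then a realization can avoid all but boundedly many of them. We choose a linkage that follows a given subgraph as far as possible and contract it to a vital linkage. This is a standard device~\cite{GM22}. Here the subgraph is a tree, which is why we need path-width in Theorem~\ref{thm:vital}.

\begin{lemma}\label{lem:tree}
For every $h$, there is an integer $d$ with the following property. Let $F_0$ be a realization of an $h$-demand $D$ in $G$, and let $M$ be a model in $G$ of the complete binary tree of height $d$. Then $F_0\cup M$ contains a realization of $D$ that is disjoint from the branch set of some leaf.
\end{lemma}

\begin{proof}
Choose $\pi\ge1$ such that every graph with a vital linkage of at most $h^2$ paths has path-width less than $\pi$, and let $d:=h+4\pi$. The binary tree has $2^h>h$ nodes of height $4\pi$. For one of them, the branch sets of this node and its descendants contain no root. We discard all other nodes, and let $T$ be a spanning tree of the remaining model. Note that $T$ contains a spanning tree of each remaining branch set.

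Let $L_0:=F_0-V(D)$. Among the linkages in $L_0\cup T$ that join the same pairs as $L_0$, choose $L$ with $\abs{E(L)\setminus E(T)}$ minimum. Adding the roots and the edges of $F_0$ incident with them turns $L$ into a realization of $D$. Suppose for a contradiction that $L$ meets the branch set of every remaining leaf.

Let $T'$ be the minimal subtree of $T$ containing $V(L)\cap V(T)$. It meets every branch set. We hang $T'$ from a vertex in the topmost branch set, so that every vertex of $T'$ without a child lies in $L$. For a node $u$, let $T^u$ be the part of $T'$ in the branch sets of $u$ and its descendants. It consists of one vertex of $T'$ and all descendants of that vertex.

Mark the edges of $T'$ that belong to $L$. For each vertex of $T'$ outside $L$, also mark the edge to one of its children. The marked edges partition $V(T')$ into subtrees, which we call \emph{cells}. Read from the top, a cell consists of a possibly empty descending path outside $L$, followed by a subpath of $L$. In particular, a cell has at most two vertices without a child in that cell.

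Contract every cell in $L\cup T'$ to a vertex. Let $G^\circ$ be the resulting graph, and let $L^\circ$ and $T^\circ$ be the images of $L$ and $T'$. Then $L^\circ$ is a spanning linkage of $G^\circ$ with edge set $E(L)\setminus E(T)$. Any linkage $L'$ in $G^\circ$ joining the same pairs can be expanded, using edges of cells, to a linkage in $L\cup T'$ joining the same pairs as $L$. By the choice of $L$, the linkage $L'$ contains all edges of $L^\circ$, and so $L'=L^\circ$. Thus $L^\circ$ is vital, and $T^\circ$ has path-width less than $\pi$.

We show by induction on $i$ that if a node $u$ has height $4i$, then the cells meeting $T^u$ induce a subtree of $T^\circ$ of path-width at least $i$. For $i=\pi$, this is a contradiction. The case $i=0$ is trivial. For $i\ge1$, take three grandchildren $u_1,u_2,u_3$ of $u$. The cell containing the top vertex of $T^{u_a}$ meets $T^v$ for at most two of the four grandchildren $v$ of $u_a$. Choose a grandchild $v_a$ for which it does not meet $T^{v_a}$. All cells meeting $T^{v_a}$ are then contained in $T^{u_a}$. By induction, they induce a subtree of $T^\circ$ of path-width at least $i-1$. These three subtrees are disjoint. Any two are joined by a path avoiding the third, since the path of $T^u$ between two of $T^{u_1},T^{u_2},T^{u_3}$ avoids the third. This completes the induction.
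\end{proof}

\begin{lemma}\label{lem:few}
Let $h$ and $d$ be as in Lemma~\ref{lem:tree}. Let $M_1,\ldots,M_n$ be disjoint connected sets in $G$. Suppose that $G$ has a model of the $(d\times n)$-grid, disjoint from these sets, in which the $x$-th branch set of the first row has a neighbor in $M_x$ for every $x$. Then every $h$-demand that has a realization has one that meets fewer than $2^d$ of the sets $M_x$.
\end{lemma}

\begin{proof}
Take a realization meeting as few of the sets as possible, and suppose that it meets $2^d$ of them. Use these sets, from left to right, as the branch sets of the leaves of a complete binary tree of height $d$. For a node of height $i\ge1$, use the part of row $i$ between the columns of the leftmost leaves of its two children. This defines a model of the binary tree. Lemma~\ref{lem:tree} gives a realization that avoids one of these $2^d$ sets and meets no new set $M_x$, a contradiction.
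\end{proof}

\section{Replacing a demand by a linkage problem}\label{sec:substitute}

Let $\beta$ be a tangle in $G$, and let $D$ be a demand with no root in $\beta(Y)$. A linkage problem $\Pi$ is a \emph{substitute for $D$ at $Y$} if
\begin{enumerate}[(S1)]
\item every set occurring in $\Pi$ has the form $N(S)\cap\beta(Y)$ for some $S\subseteq Y$, and
\item for every solution $L$ of $\Pi$ in $G[\beta(Y)]$, there is a realization $F$ of $D$ with $V(F)\cap\beta(Y)\subseteq V(L)$.
\end{enumerate}

\begin{theorem}\label{thm:substitute}
For every $h$, there is an integer $c$ such that for every $t$, there is an integer $b=b(h,t)$ with the following property. Let $\beta$ be a tangle of order greater than $b+t$ in $G$, and let $D$ be an $h$-demand that has a realization. Then there are a set $Y$ of at most $b$ vertices and a substitute $\Pi$ for $D$ at $Y$ of size at most $c$, such that $\Pi$ has a solution in $G[\beta(X\cup Y)]$ for every set $X$ of at most $t$ vertices.
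\end{theorem}

It is essential that $c$ does not depend on $t$. The proof occupies the rest of this section. Assuming that the statement fails, we construct nested separators such that every substitute at one separator is blocked before the next one. We then take a realization that crosses each separator few times, and replace its crossings one by one with detours that can use any of $t+1$ disjoint paths. This produces a substitute that is not blocked.

We may assume that $h\ge2$. Let $d$ be as in Lemma~\ref{lem:tree}, and put $\delta:=2^d$ and $c:=h\delta$. Given $t$, define
\begin{align*}
\kappa&:=(h^2+c)\,\delta\,(2c+1),\\
\lambda_c&:=1,\qquad \lambda_i:=\kappa(\lambda_{i+1}+1)+1\quad(0\le i<c),\qquad \lambda:=\lambda_0,\\
n_j&:=\delta\cdot c\lambda\cdot c(t+1)+c\sum_{j<j'\le\lambda}n_{j'}\quad(j=\lambda,\ldots,1),\\
\mu&:=n_1+\delta,\qquad r:=2\lambda.
\end{align*}
All sets to which we apply $\beta$ will have size bounded in terms of $h$ and $t$. We take $b$ larger than these bounds, and large enough for the application of Theorem~\ref{thm:grid} in Claim~\ref{cl:rays}.

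Suppose that the conclusion fails for $G$, $\beta$ and $D$. For every $Y$ with $\abs{Y}\le b$ and every substitute $\Pi$ at $Y$ of size at most $c$, fix a set $X$ with $\abs{X}\le t$ such that $\Pi$ has no solution in $G[\beta(X\cup Y)]$. We call $X$ the \emph{blocker} of $\Pi$.

\subsection{Nested separators and rays}

A set $Y$ is \emph{tight} if there is no smaller set $X$ with $\beta(X)\subseteq\beta(Y)$. A tight set satisfies $Y=N(\beta(Y))$. For every $Z$, there is a tight set $Y$ with $\abs{Y}\le\abs{Z}$ and $\beta(Y)\subseteq\beta(Z)$.

\begin{claim}\label{cl:layers}
There are tight sets $Y_0,\ldots,Y_r$, of size bounded in terms of $h$ and $t$, such that the following hold for $B_m:=\beta(Y_m)$ and $V_m:=B_{m-1}\setminus B_m$. The set $B_0$ contains no root, and for every $m\in[r]$,
\begin{enumerate}[(1)]
\item $B_m\subseteq B_{m-1}$, and $B_m$ is disjoint from the blocker of every substitute at $Y_{m-1}$ of size at most $c$;
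\item every vertex of $Y_{m-1}$ has a neighbor in a component of $G[V_m]$ that contains at least $\mu$ vertices of $Y_m$.
\end{enumerate}
\end{claim}

\begin{clproof}
Choose a tight set $Y_0$ with $\abs{Y_0}\le h$ and $B_0\subseteq\beta(V(D))$. Suppose that $Y_{m-1}$ has been chosen, and let $s:=\abs{Y_{m-1}}$. For each $y\in Y_{m-1}$, choose a connected set $S_y\subseteq B_{m-1}$ of rank exactly $\mu+s$ that contains a neighbor of $y$. Choose a set $X_y$ of size $\mu+s$ with $\beta(X_y)\cap S_y=\emptyset$. By (S1), there are at most $(c+1)4^{cs}$ substitutes at $Y_{m-1}$ of size at most $c$. Let $Z$ be the union of their blockers, the sets $X_y$, and $Y_{m-1}$. Choose a tight set $Y_m$ with $\abs{Y_m}\le\abs{Z}$ and $B_m\subseteq\beta(Z)$. Then (1) holds and $\abs{Y_m}$ is bounded.

Each $S_y$ lies in a component $C$ of $G[V_m]$. Let $X:=Y_{m-1}\cup(C\cap Y_m)$. The set $C\setminus X$ is a union of components of $G-X$, and it is disjoint from $B_m$. Hence $\beta(X)\cap S_y=\emptyset$. It follows that $\abs{X}\ge\mu+s$, which proves (2).
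\end{clproof}

If $Y_0$ were empty, then $B_0$ would be a component of $G$ without roots, and the empty list would be a substitute with no blocker. So $n:=\abs{Y_r}\ge\abs{Y_0}\ge1$.

\begin{claim}\label{cl:rays}
There are a model of the $((c+d)\times n)$-grid in $G[B_r]$, with branch sets $\Gamma_{z,x}$, and disjoint paths $\Lambda_1,\ldots,\Lambda_n$, called \emph{rays}, with the following properties.
\begin{enumerate}[(1)]
\item The ray $\Lambda_x$ meets the model only in its last vertex, which lies in $\Gamma_{1,x}$.
\item For every $m$, each vertex of $Y_m$ lies on a ray, each ray contains at most one vertex of $Y_m$, and a ray never leaves $B_m$ once it is in $B_m$.
\end{enumerate}
\end{claim}

\begin{clproof}
Let $m\in[r]$, and note that $Y_m\subseteq Y_{m-1}\cup V_m$. Suppose that $X\subseteq Y_{m-1}\cup V_m$ meets all paths from $Y_{m-1}$ to $Y_m$ in $G[Y_{m-1}\cup V_m]$. Then $\beta(X)$ contains $B_m$ and avoids $Y_{m-1}$. By \eqref{eq:mono} and tightness, $\abs{X}\ge\abs{Y_{m-1}}$. By Menger's theorem, this graph has $\abs{Y_{m-1}}$ disjoint paths from $Y_{m-1}$ to $Y_m$, each meeting $Y_m$ only in its last vertex. We concatenate these paths over all $m$, starting a new path at every vertex of $Y_m$ that has not been reached. This gives $n$ disjoint paths ending in $Y_r$ that satisfy (2).

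Let $G':=G[B_r\cup Y_r]$, and let $\beta'(X)$ be the component of $G'-X$ containing $\beta(X\cup Y_r)$. This is a tangle in $G'$ whose order is that of $\beta$ minus $n$. If $\beta'(X)$ avoids $Y_r$, then it is a component of $G-X$ inside $B_r$. It then equals $\beta(X)$, and $\abs{X}\ge n$ by tightness. Thus $Y_r$ has rank $n$ for $\beta'$.

Apply Theorem~\ref{thm:grid} to $G'$ and $Y_r$ with $g=\max\{n,c+d+1\}$. The first $n$ columns of rows $2,\ldots,c+d+1$ form the required model. We extend our paths to it through the branch sets of the first row.
\end{clproof}

\subsection{Strands}

Apply Lemma~\ref{lem:few} to the sets $M_x:=V(\Lambda_x)\cup\Gamma_{1,x}\cup\cdots\cup\Gamma_{c,x}$ and the last $d$ rows of the grid. We obtain a realization $F$ of $D$ that meets fewer than $\delta$ of these sets. An index $x$, and its ray, are \emph{clean} if $F$ avoids $M_x$. A \emph{run} is a maximal interval of clean indices. There are at most $\delta$ runs.

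By Claim~\ref{cl:rays}, $F$ contains fewer than $\delta$ vertices of each $Y_m$. Since $F$ has maximum degree at most $h$,
\begin{equation}\label{eq:width}
\text{at most $c$ edges of $F$ leave $B_m$, for every $m$.}
\end{equation}
For $j\in[\lambda]$, the set $W_j:=V_{2j-1}\cup V_{2j}$ is called \emph{block $j$}, and the components of $F[W_j\cap V(F)]$ are its \emph{strands}. A strand is a path without roots, and exactly two edges of $F$ leave it. By \eqref{eq:width}, each block has at most $c$ strands. A strand of block $j$ is \emph{low} if it meets $V_{2j-1}$.

\begin{claim}\label{cl:bundles}
For every low strand $\sigma$, of block $j$ say, we can choose a connected set $K_\sigma$ with $\sigma\subseteq K_\sigma\subseteq W_j$, an interval $I_\sigma$ contained in a run, and a set $U_\sigma\subseteq I_\sigma$ of size $c(t+1)$, such that
\begin{enumerate}[(1)]
\item the intervals $I_\sigma$ are pairwise disjoint, and
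\item for $x\in U_\sigma$, the ray $\Lambda_x$ meets $K_\sigma$, but it meets no set $K_{\sigma'}$ in a later block.
\end{enumerate}
\end{claim}

\begin{clproof}
Since $B_{2j-2}$ is connected, every vertex of $V_{2j-1}$ is joined to $Y_{2j-1}$ by a path in $V_{2j-1}$. By Claim~\ref{cl:layers}(2), the component of $G[W_j]$ containing $\sigma$ has at least $\mu$ vertices of $Y_{2j}$. So it meets at least $\mu-\delta\ge n_j$ clean rays. Growing $\sigma$ one vertex at a time, we find a connected set $K_\sigma\subseteq W_j$ that meets exactly $n_j$ clean rays.

From the indices of these rays, discard those whose ray meets a set $K_{\sigma'}$ in a later block. By the definition of $n_j$, some run contains $c\lambda\cdot c(t+1)$ of the remaining indices. Call these the candidates of $\sigma$.

Now scan $[n]$ from left to right. As soon as the part scanned since the last cut contains $c(t+1)$ candidates of a strand $\sigma$ that has not been served, let $U_\sigma$ consist of these candidates, and make a cut. Each cut costs every unserved strand at most $c(t+1)$ candidates. As there are at most $c\lambda$ low strands, all are served. Let $I_\sigma$ be the smallest interval containing $U_\sigma$.
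\end{clproof}

\subsection{Gaps and detours}

We construct subgraphs $F=F_0\supseteq F_1\supseteq\cdots$ and intervals $[\lambda]=J_0\supseteq J_1\supseteq\cdots$ with $\abs{J_i}=\lambda_i$. A \emph{segment} of $F_i$ is a component of $F_i-V(D)$, and so it is a path. In each step, we choose two strands on the same segment and delete the edges and inner vertices of the minimal subpath joining them. This subpath is called a \emph{gap}, and the two strands are its \emph{anchors}. We maintain the following conditions.
\begin{enumerate}[(a)]
\item The $2i$ anchors are contained in $F_i$ and lie in distinct blocks. Each gap has a \emph{lower} anchor in a block before $J_i$ and an \emph{upper} anchor in a block after $J_i$.
\item For every $j\in J_i$ and $m\in\{2j-2,2j\}$, at most $c-i$ edges of $F_i$ leave $B_m$.
\end{enumerate}
They hold for $i=0$. We stop as soon as $F_i$ avoids $V_{2j-1}$ for some $j\in J_i$.

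Suppose that we have not stopped. By (a), no gap has an end in a block of $J_i$. So a strand of such a block is either disjoint from $F_i$, or contained in $F_i$ together with the two edges leaving it. Hence every block $j\in J_i$ has a low strand $\sigma$ in $F_i$, and (b) implies $i<c$.

For each $x\in U_\sigma$, take a path in $G[K_\sigma]$ that starts on $\Lambda_x$ and meets $F_i$ exactly in its last vertex. Some $t+1$ of these paths end on the same strand $\alpha_j$. Let $Q_j$ be the union of $\alpha_j$ and these $t+1$ paths. Then $Q_j$ is a connected subset of $K_\sigma$ that meets $F_i$ exactly in $\alpha_j$. For each of the $t+1$ paths, the part of its ray from the first vertex of the path onwards is called a \emph{tail} of $Q_j$. Put $I_j:=I_\sigma$.

The \emph{type} of $j\in J_i$ records
\begin{itemize}
\item the segment of $F_i$ containing $\alpha_j$,
\item the run containing $I_j$, and
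\item how many of the $2i$ intervals used in earlier steps lie to the left of $I_j$.
\end{itemize}
There are at most $\kappa$ types. As $\abs{J_i}=\kappa(\lambda_{i+1}+1)+1$, there are $j<j'$ in $J_i$ of the same type with at least $\lambda_{i+1}$ integers strictly between them. Let $J_{i+1}$ consist of $\lambda_{i+1}$ consecutive such integers. The new gap $\gamma$ has anchors $\alpha_j$ and $\alpha_{j'}$, and it uses the intervals $I_j$ and $I_{j'}$.

Every earlier anchor contains an end of its segment, so it does not lie between $\alpha_j$ and $\alpha_{j'}$. Thus (a) is preserved. The new gap contains an edge leaving $B_m$ whenever $2j\le m\le 2j'-2$, so (b) is preserved as well.

Let $C_\gamma$ be the union of the sets $\Gamma_{z,x}$ with $z\le c-i$ and $x\in I_j\cup I_{j'}$, and the sets $\Gamma_{c-i,x}$ with $x$ between $I_j$ and $I_{j'}$. This set is connected. The \emph{detour} $\Omega_\gamma$ is the union of $Q_j$, $Q_{j'}$, their tails, and $C_\gamma$. We call the tails of $Q_j$ the \emph{lower tails} of $\gamma$.

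The process stops with some $i\le c$. Let $F^-:=F_i$ be the final subgraph.

\begin{claim}\label{cl:detours}
The detours are pairwise disjoint, and each meets $F^-$ exactly in the two anchors of its gap.
\end{claim}

\begin{clproof}
The tails and the sets $C_\gamma$ lie in sets $M_x$ with $x$ clean, so they avoid $F$. Together with (a) and the choice of the sets $Q_j$, this gives the second assertion.

When a gap $\gamma$ is created, no earlier interval lies between its two intervals. Hence $C_\gamma$ avoids the columns of all earlier intervals. The other parts of the earlier sets $C_{\gamma'}$ lie in rows with larger indices than those used by $C_\gamma$. So the sets $C_\gamma$ are pairwise disjoint. They lie in $B_r$, and thus avoid all sets $Q_j$. Tails of different gaps lie on different rays, and a tail meets the grid model only in the set $C_\gamma$ of its own gap.

The sets $Q_j$ that we use lie in distinct blocks. A tail of $Q_j$ avoids all earlier blocks by Claim~\ref{cl:rays}(2). It avoids the sets $Q_{j'}$ in later blocks by Claim~\ref{cl:bundles}(2).
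\end{clproof}

\subsection{A substitute that is not blocked}

\begin{proof}[Proof of Theorem~\ref{thm:substitute}]
Let $j\in J_i$ be an index for which the process stopped, and let $m:=2j-2$. Then $F^-$ avoids $V_{m+1}$. All lower anchors lie outside $B_m$, and all upper anchors lie in $B_{m+1}$. For a gap $\gamma$, let $S_\gamma$ be the set of vertices of $Y_m$ on its lower tails. By Claim~\ref{cl:rays}(2), the set $\Omega_\gamma\setminus B_m$ is connected. It contains $S_\gamma$ and the lower anchor of $\gamma$.

Let $F^\circ$ be obtained from $F^-$ by adding, for each gap, a \emph{virtual edge} between its ends. This is a subdivision of $D$, and every virtual edge leaves $B_m$. Let $A_1,\ldots,A_p$ be the components of the part of $F^\circ$ in $B_m$. They are paths of $F^-$, and so they lie in $B_{m+1}$. Exactly two edges of $F^\circ$ leave each $A_a$. By (b), there are at most $(c-i)+i$ such edges in total, so $p\le c$.

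We assign a set to each of these edges. If the edge belongs to $F^-$, it has an end $y\in Y_m$, and we assign $N(\{y\})\cap B_m$. To the virtual edge of $\gamma$, we assign $N(S_\gamma)\cap B_m$. Let $\Pi$ be the linkage problem whose $a$-th pair consists of the sets assigned to the two edges leaving $A_a$.

We check that $\Pi$ is a substitute at $Y_m$. Condition (S1) is clear. Let $L_1,\ldots,L_p$ be a solution of $\Pi$ in $G[B_m]$. For an edge $e$ of $D$, take the vertex set of the path of $F^\circ$ representing $e$. Replace each $A_a$ on this path by $L_a$, and add $\Omega_\gamma\setminus B_m$ for each gap $\gamma$ whose virtual edge lies on the path. The result is connected in $G$. It contains the ends of $e$ and no other root. By Claim~\ref{cl:detours}, the sets obtained for different edges share only roots. Choosing a path between the ends of $e$ in each set gives the realization required in (S2).

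Let $X$ be the blocker of $\Pi$. By Claim~\ref{cl:layers}(1) and \eqref{eq:mono}, we have $B_{m+1}\subseteq\beta(X\cup Y_m)$. Each gap $\gamma$ has $t+1$ disjoint lower tails, so one of them avoids $X$. The part of this tail in $B_m$ is a path from $N(S_\gamma)$ to $C_\gamma$. It avoids $X\cup Y_m$ and meets $B_{m+1}$, so it lies in $\beta(X\cup Y_m)$.

Extend this path by $C_\gamma$, by the set $Q_{j'}$ containing the upper anchor of $\gamma$, and by the tails of $Q_{j'}$. All of these lie in $B_{m+1}$. Add the resulting connected set to the path $A_a$ containing the upper anchor. After doing this for every gap, we have $p$ connected subsets of $\beta(X\cup Y_m)$, which are disjoint by Claim~\ref{cl:detours}. The $a$-th of them meets both sets of the $a$-th pair of $\Pi$. Hence $\Pi$ has a solution in $G[\beta(X\cup Y_m)]$, contrary to the choice of $X$.
\end{proof}

\section{Packing and covering realizations}\label{sec:main}

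We first derive from Theorem~\ref{thm:liu} a statement about several linkage problems at once. The idea is to pack subgraphs in which all the problems are solvable, and then to use each subgraph for only one of them.

\begin{proposition}\label{prop:several}
For all $k$ and $p$, there is an integer $t$ with the following property. Let $\Pi_1,\ldots,\Pi_k$ be linkage problems of size at most $p$ in $G$, each of which has a solution in $G-X$ for every set $X$ of at most $t$ vertices. Then there is a half-integral list $L_1,\ldots,L_k$ in which $L_i$ is a solution of $\Pi_i$.
\end{proposition}

\begin{proof}
There are finitely many choices for the sizes of the problems, so we may fix them. Introduce one color for each position of a set in each problem, and give it to the vertices of that set. Every colorful graph with these colors carries $k$ linkage problems. Call it \emph{solvable} if each of them has a solution; solutions of different problems may intersect. A colorful graph with a solvable colorful minor is solvable. By Theorem~\ref{thm:wqo}, there are finitely many solvable colorful graphs $J$ such that every solvable colorful graph has one of them as a colorful minor.

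Consider a model of such a graph $J$ in $G$. In the branch set of each vertex $v$, select one arbitrary vertex, a witness for each color of $v$, and the ends of the connecting edges. Reduce the branch set to a minimal tree containing the selected vertices. Suppressing the unselected vertices of degree two yields a graph $H$ whose order is bounded in terms of $J$. Label each vertex $w$ of $H$ with the colors that it witnesses, and let $R_w$ be the set of vertices of $G$ having all these colors. Then the model contains an $\cR$-compatible subdivision of $H$, and every $\cR$-compatible subdivision of $H$ is solvable.

Only finitely many labelled graphs $H$ can arise in this way. Let $t$ be the sum of the numbers $f_H(k)$ from Theorem~\ref{thm:liu} over all of them. As $G-X$ is solvable whenever $\abs{X}\le t$, some $H$ has a half-integral list of $k$ $\cR$-compatible subdivisions. Choose $L_i$ inside the $i$-th of them.
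\end{proof}

Let $\tau(G,\cD)$ be the minimum size of a vertex set meeting all $\cD$-realizations in $G$. We allow the empty demand, whose realization is the empty graph. If $\cD$ contains it, then $\tau(G,\cD)=\infty$. Theorem~\ref{thm:main} is the case $\cD_1=\cdots=\cD_k$ of the following.

\begin{theorem}\label{thm:rainbow}
For all positive integers $h$ and $k$, there is an integer $f(h,k)$ with the following property. Let $\cD_1,\ldots,\cD_k$ be sets of $h$-demands in $G$ with $\tau(G,\cD_i)\ge f(h,k)$ for every $i$. Then there is a half-integral list $F_1,\ldots,F_k$ in which $F_i$ is a $\cD_i$-realization.
\end{theorem}

\begin{proof}
Let $c$ be given by Theorem~\ref{thm:substitute}, and let $t$ be given by Proposition~\ref{prop:several} for $k$ and $hc$. Put $t_k:=t$, and for $i=k,\ldots,1$ define
\[b_i:=b(h,t_i),\qquad t_{i-1}:=t_i+b_i.\]
Let $q:=t_0+1$ and $s:=k^2h$.

Let $h_i$ be the maximum number of roots of a demand in $\cD_i$. We show by induction on $n$ that there is a threshold $\varphi_n$ that works whenever $\sum_i h_i\le n$. Then we can take $f(h,k):=\varphi_{kh}$. For $n=0$, the value $\varphi_0:=1$ works, with empty realizations. For $n\ge1$, define
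\[T_s:=\varphi_{n-1}+sq,\qquad T_j:=3(T_{j+1}+q)\quad(1\le j<s),\qquad \varphi_n:=(s+1)^h(T_1+2q).\]
Suppose that $\tau(G,\cD_i)\ge\varphi_n$ for all $i$. We may assume that some $\cD_i$ does not contain the empty demand.

For $S\subseteq V(G)$, let $\cD_i[S]$ be the set of demands in $\cD_i$ with a root in $S$, and let
\[\omega(S):=\max_i\tau(G,\cD_i[S]).\]
The function $\omega$ is monotone and subadditive, and $\omega(S)\le\abs{S}$. A \emph{$j$-split} consists of a set $X$ of at most $(j-1)q$ vertices and a partition of $V(G)\setminus X$ into $j$ \emph{parts}, such that no edge joins two different parts and $\omega(A)\ge T_j$ for every part $A$. Since $\omega(V(G))\ge T_1$, there is a $1$-split. Choose a $j$-split with $j\le s$ maximum. Note that a realization in $G-X$ meets only those parts that contain one of its roots.

\medskip
\noindent\emph{Case 1: $j=s$.}
After renumbering, at least $kh$ parts $A$ satisfy $\tau(G,\cD_1[A])\ge T_s$. For each $i\ge2$, classify the demands in $\cD_i$ according to the set of parts containing their roots. There are at most $(s+1)^h$ classes, so one of them has $\tau$ at least $T_s$. The $k-1$ chosen classes have roots in at most $(k-1)h$ parts. So there is a part $A$ with $\tau(G,\cD_1[A])\ge T_s$ in which they have no root.

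Let $G':=G-X-A$. For $i\ge2$, let $\cD_i'$ consist of the demands in the chosen class that have no root in $X$. Let $\cD_1'$ consist of the demands $D-A$, where $D\in\cD_1[A]$ has a realization in $G-X$. For every $i$, we have
\[\tau(G',\cD_i')\ge T_s-\abs{X}\ge\varphi_{n-1}.\]
The demands in $\cD_1'$ have fewer than $h_1$ roots. By induction, $G'$ has a half-integral list of realizations for $\cD_1',\ldots,\cD_k'$. If the first one realizes $D-A$, we complete it to a realization of $D$ using only vertices of $A$. This gives the required list.

\medskip
\noindent\emph{Case 2: $j<s$.}
We first find a tangle in every part $A$. Let $Y\subseteq A$ with $\abs{Y}<q$. By the maximality of $j$, the components of $G[A]-Y$ cannot be divided into two groups whose unions both have $\omega$ at least $T_{j+1}$. If every component had $\omega$ less than $T_{j+1}$, then some union $U$ of components would satisfy $T_{j+1}\le\omega(U)<2T_{j+1}$. The union of the others would have $\omega$ at least $T_j-q-2T_{j+1}\ge T_{j+1}$, which is impossible. So some component $\beta_A(Y)$ has $\omega$ at least $T_{j+1}$, and consequently
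\begin{equation}\label{eq:small}
\omega(A\setminus\beta_A(Y))<T_{j+1}+q=T_j/3.
\end{equation}
It follows that $\beta_A$ is a tangle of order $q$ in $G[A]$.

For $i=0,\ldots,k$ and every part $A$, we construct a set $Z_A^i\subseteq A$ of size at most $b_1+\cdots+b_i$. Start with $Z_A^0:=\emptyset$, and let $G_i$ be the subgraph induced by $\bigcup_A\beta_A(Z_A^i)$.

Suppose that the sets $Z_A^{i-1}$ have been chosen. By \eqref{eq:small}, some set of at most $sT_1$ vertices meets all realizations of the demands in $\cD_i$ that have a root in $\bigcup_A(A\setminus\beta_A(Z_A^{i-1}))$. Together with $X$ and the sets $Z_A^{i-1}$, it has fewer than $\varphi_n$ vertices. So some $D_i\in\cD_i$ has a realization avoiding all these vertices, and this realization lies in $G_{i-1}$.

For every part $A$ containing a root of $D_i$, apply Theorem~\ref{thm:substitute} with parameter $t_i$ to the graph $G[\beta_A(Z_A^{i-1})]$ and the part of $D_i$ in $A$. The induced tangle has order at least $q-(b_1+\cdots+b_{i-1})>b_i+t_i$, as required. We obtain a set $Y$ and a substitute at $Y$, and put $Z_A^i:=Z_A^{i-1}\cup Y$. For the other parts, put $Z_A^i:=Z_A^{i-1}$. Let $\Pi_i$ be the concatenation of these substitutes. It has size at most $hc$.

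For every part $A$, we have $\abs{Z_A^k\setminus Z_A^i}+t\le t_i$. By Theorem~\ref{thm:substitute}, each $\Pi_i$ therefore has a solution in $G_k-X'$ for every set $X'$ of at most $t$ vertices. Proposition~\ref{prop:several} gives a half-integral list of solutions $L_1,\ldots,L_k$ in $G_k$. By (S2), applied in each part, $D_i$ has a realization $F_i$ with
\[V(F_i)\subseteq V(L_i)\cup\bigl(V(G_{i-1})\setminus V(G_i)\bigr).\]
The sets $V(G_{i-1})\setminus V(G_i)$ are pairwise disjoint and avoid $G_k$. Hence $F_1,\ldots,F_k$ is half-integral.
\end{proof}

\section{Subgraphs meeting prescribed vertex sets}\label{sec:sets}

We start with a remark on minimal models. If $H$ is $2$-connected, then the minimal $H$-models are exactly those in which every branch set spans a tree whose leaves are ends of connecting edges. Indeed, every $H$-model contains such a model. Conversely, such a model is $2$-connected and has the same cycle rank as $H$, so none of its proper subgraphs has an $H$-minor. In particular, all three classes in Theorem~\ref{thm:transfer} are closed under subdividing edges.

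\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
We may assume that $H$ is non-empty. Let $F$ be a $(\cC,\cZ,\ell)$-subgraph, and select at most $\ell$ vertices of $F$ that together meet $\ell$ sets of $\cZ$. If $\cC$ is the class of subdivisions, also select the branch vertices. Otherwise, select the ends of the connecting edges and a vertex of each branch set, and reduce each branch set to a minimal tree containing its selected vertices. Now suppress all unselected vertices of degree two. This shows that $F$ contains a realization of a demand $D\in\cC$ whose roots meet $\ell$ sets of $\cZ$, where the number of roots is at most some $h=h(H,\ell)$.

Let $\cD$ be the set of all such $h$-demands. Every $\cD$-realization is a $(\cC,\cZ,\ell)$-subgraph. Thus Theorem~\ref{thm:main} gives (1).

For (2), we use color-coding~\cite{AYZ}. Let $g$ be an integer-valued bound that works for $\ell$ sets, and let $k':=\ell^\ell(2g(k)+1)$. If no $f(h,k')$ vertices meet all $(\cC,\cZ,\ell)$-subgraphs, then there is a half-integral list of $k'$ of them. Give each set of $\cZ$ an independent uniformly random color in $[\ell]$, and let $Z_a'$ be the union of the sets of color $a$. Each subgraph in the list meets all of $Z_1',\ldots,Z_\ell'$ with probability at least $\ell^{-\ell}$. So for some coloring, $2g(k)+1$ of them do. By half-integrality, no $g(k)$ vertices meet all of these. Hence $G$ has $k$ disjoint subgraphs in $\cC$, each meeting all of $Z_1',\ldots,Z_\ell'$. Each of them meets $\ell$ different sets of $\cZ$.
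\end{proof}

For Theorem~\ref{thm:twoconn}, we need a special case of the characterization in~\cite{BJS}. Let $uv$ be an edge of $H$, and let $Z_1,Z_2\subseteq V(G)$. A \emph{labelled expansion} consists of a model of $H-uv$ and a path from the branch set of $u$ to that of $v$, such that the interior of the path avoids the model and contains a vertex of $Z_1$ and a later vertex of $Z_2$.

\begin{theorem}[Bruhn, Joos, and Schaudt~\cite{BJS}]\label{thm:bjs}
If $H$ is planar and $2$-connected, then labelled expansions have the \EP\ property, with a bound depending only on $H$ and $k$.
\end{theorem}

This is their theorem for the graph obtained from $H$ by subdividing $uv$ twice and giving the two new vertices different labels.

\begin{proof}[Proof of Theorem~\ref{thm:twoconn}]
If $H$ is not planar, then the property fails by~\cite{GM5} when $\cZ$ consists of $\ell$ copies of $V(G)$. Let $H$ be planar and $\ell\ge3$. As in~\cite{KM}, divide the first row of a large grid into $\ell$ long intervals $Z_1,\ldots,Z_\ell$. By planarity, no two connected subgraphs meeting all intervals are disjoint. A bounded set of vertices avoids a wide band of consecutive rows, and also two consecutive columns below each $Z_a$. Place a model of $H-uv$ in the band, and route the edge $uv$ along the top of the band and up and down each of these pairs of columns. This gives a minimal $H$-model that meets all intervals and avoids the given set. So the property fails again.

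Now let $H$ be planar and $\ell\le2$. The case $\ell=1$ follows from the case $\ell=2$ by adding $V(G)$ to $\cZ$. By Theorem~\ref{thm:transfer}, we may assume that $\ell=2$ and $\cZ=\{Z_1,Z_2\}$. Call a minimal $H$-model \emph{good} if it meets both sets. Every labelled expansion contains a good model. Let $g(1):=0$ and $g(k):=2g(k-1)+3q$, where $q$ is sufficiently large in terms of $H$ and $k$. Suppose that $G$ is a counterexample to the bound $g(k)$, with $k$ minimum.

We define a tangle in the usual way (see~\cite{BJS}). For $\abs{Y}<3q$, let $\beta(Y)$ be a component of $G-Y$ containing a good model. Every good model meets $\beta(Y)$. Otherwise, neither $G[\beta(Y)]$ nor $G-\beta(Y)$ would have $k-1$ disjoint good models, and $2g(k-1)+\abs{Y}$ vertices would meet all good models of $G$. It follows that $\beta$ gives a tangle of order $q$. By Theorem~\ref{thm:bjs}, a set $X$ of size bounded in terms of $H$ and $k$ meets all labelled expansions. Passing to $G-X$ and the induced tangle, we may assume that $G$ has no labelled expansion.

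If $s$ lies on a good model $F$ in $\beta(Y)$, then its neighbors have rank at least two in $G-(Y\cup\{s\})$. Indeed, for every vertex $x\ne s$, the connected graph $F-x$ meets $\beta(Y\cup\{s,x\})$, and it can leave this set only through $s$.

Choose $s_1\in Z_1$ on a good model, and neighbors $a_1,a_2$ of $s_1$ that have rank two in $G-s_1$. By Theorem~\ref{thm:grid}, there are disjoint connected sets $K_1\ni a_1$ and $K_2\ni a_2$ of rank exactly five in $G-s_1$. Choose a set $Y\ni s_1$ of at most $11$ vertices such that $\beta(Y)$ avoids $K_1\cup K_2$. Choose $s_2\in Z_2$ on a good model in $\beta(Y)$, and neighbors $b_1,b_2$ of $s_2$ that have rank two in $G-(Y\cup\{s_2\})$.

We claim that $\{a_1,a_2,b_1,b_2\}$ has rank four in $G-\{s_1,s_2\}$. Suppose that $\beta(Y'\cup\{s_1,s_2\})$ avoids this set, where $\abs{Y'}\le3$. This component meets $K_1$ and $K_2$, so $Y'$ meets both of them. Hence $Y'':=Y'\cap\beta(Y)$ has at most one vertex, and $\beta(Y\cup\{s_2\}\cup Y'')$ contains $b_1$ or $b_2$. But by \eqref{eq:mono}, it is contained in $\beta(Y'\cup\{s_1,s_2\})$, a contradiction.

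Apply Theorem~\ref{thm:grid} to these four vertices in $G-\{s_1,s_2\}$. After renaming, two consecutive branch sets of the first row contain $a_2$ and $b_1$. They give a path from $s_1$ to $s_2$. As $u$ and $v$ lie on a common face of $H-uv$, the rest of a sufficiently large grid contains a model of $H-uv$ with $a_1$ in the branch set of $u$ and $b_2$ in that of $v$. Together they form a labelled expansion, a contradiction.
\end{proof}

\section{Conclusion}

We have shown that subdivisions of graphs of bounded order have the half-integral \EP\ property under every constraint on their branch vertices. Our proof uses well-quasi-ordering and gives no explicit bound. For integral packing, Theorem~\ref{thm:transfer} and the result of Marx and Wollan~\cite{MW} cover only special sets of demands. This leaves two questions.
\begin{itemize}
\item For fixed $h$, can $f(h,k)$ in Theorem~\ref{thm:main} be chosen polynomial in $k$?
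\item Which classes of sets of demands have the integral \EP\ property?
\end{itemize}

\begin{thebibliography}{99}
\bibitem{AK} I. Adler and P. K. Krause. A lower bound on the tree-width of graphs with irrelevant vertices. \emph{J. Combin. Theory Ser. B} 137 (2019). arXiv:1901.04325.
\bibitem{AYZ} N. Alon, R. Yuster, and U. Zwick. Color-coding. \emph{J. ACM} 42 (1995), 844--856.
\bibitem{BJS} H. Bruhn, F. Joos, and O. Schaudt. Erd\H{o}s-P\'osa property for labeled minors: $2$-connected minors. \emph{SIAM J. Discrete Math.} 35 (2021). arXiv:1805.00426.
\bibitem{CE} C. Chekuri and A. Ene. Poly-logarithmic approximation for maximum node disjoint paths with constant congestion. In \emph{Proc. SODA 2013}.
\bibitem{CL} J. Chuzhoy and S. Li. A polylogarithmic approximation algorithm for edge-disjoint paths with congestion 2. \emph{J. ACM} 63 (2016).
\bibitem{EP} P. Erd\H{o}s and L. P\'osa. On independent circuits contained in a graph. \emph{Canad. J. Math.} 17 (1965), 347--352.
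\bibitem{HJW} T. Huynh, F. Joos, and P. Wollan. A unified Erd\H{o}s-P\'osa theorem for constrained cycles. \emph{Combinatorica} 39 (2019), 91--133.
\bibitem{KM} O. Kwon and D. Marx. Erd\H{o}s-P\'osa property of minor-models with prescribed vertex sets. arXiv:1904.00879, 2019.
\bibitem{Liu} C.-H. Liu. Packing topological minors half-integrally. \emph{J. London Math. Soc.} 106 (2022). arXiv:1707.07221.
\bibitem{Mader} W. Mader. \"Uber die Maximalzahl kreuzungsfreier $H$-Wege. \emph{Arch. Math.} 31 (1978), 387--402.
\bibitem{MSW} D. Marx, P. Seymour, and P. Wollan. Rooted grid minors. \emph{J. Combin. Theory Ser. B} 122 (2017), 428--437.
\bibitem{MW} D. Marx and P. Wollan. An exact characterization of tractable demand patterns for maximum disjoint path problems. In \emph{Proc. SODA 2015}.
\bibitem{PPTW} C. Paul, E. Protopapas, D. M. Thilikos, and S. Wiederrecht. Obstructions to Erd\H{o}s-P\'osa dualities for minors. In \emph{Proc. FOCS 2024}.
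\bibitem{PTW1} E. Protopapas, D. M. Thilikos, and S. Wiederrecht. Colorful minors. arXiv:2507.10467.
\bibitem{PTW2} E. Protopapas, D. M. Thilikos, and S. Wiederrecht. The Erd\H{o}s-P\'osa property for colorful minors. arXiv:2609.04956, 2026.
\bibitem{GM5} N. Robertson and P. D. Seymour. Graph minors. V. Excluding a planar graph. \emph{J. Combin. Theory Ser. B} 41 (1986), 92--114.
\bibitem{GM10} N. Robertson and P. D. Seymour. Graph minors. X. Obstructions to tree-decomposition. \emph{J. Combin. Theory Ser. B} 52 (1991), 153--190.
\bibitem{GM21} N. Robertson and P. D. Seymour. Graph minors. XXI. Graphs with unique linkages. \emph{J. Combin. Theory Ser. B} 99 (2009), 583--616.
\bibitem{GM22} N. Robertson and P. D. Seymour. Graph minors. XXII. Irrelevant vertices in linkage problems. \emph{J. Combin. Theory Ser. B} 102 (2012), 530--563.
\bibitem{GM23} N. Robertson and P. D. Seymour. Graph minors. XXIII. Nash-Williams' immersion conjecture. \emph{J. Combin. Theory Ser. B} 100 (2010), 181--205.
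\end{thebibliography}

\end{document}
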